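\documentclass[a4paper,10pt]{article}
\usepackage{amsthm,amsmath}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{conjecture*}{Conjecture}

\title{Decomposing $4$-connected planar graphs into two forests and one path with prescribed ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for any two vertices $s,t$ of a $4$-connected planar graph, the edges can be partitioned into two forests and a Hamiltonian path from $s$ to $t$.
Knauer and Ueckerdt obtained a Hamiltonian path with such a complement for triangulations, without prescribed ends.
Tutte and Thomassen obtained the path in general, without control over the other edges.
We deduce that every $3$-connected planar graph decomposes into two forests and a spanning tree of maximum degree at most~$4$, and that degree~$3$ suffices for triangulations under a condition weaker than $1$-toughness.
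All degree bounds are optimal.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple, and a \emph{decomposition} is a partition of the edge set.
By a theorem of Nash-Williams~\cite{NW}, a graph decomposes into two forests if and only if every non-empty vertex set $S$ spans at most $2|S|-2$ edges.
Planar graphs may need a third forest, and one can ask how special it can be made.
Gon\c{c}alves~\cite{Gon} showed that its maximum degree can be kept at most~$4$.
Knauer and Ueckerdt~\cite{KU} showed that in a $4$-connected planar triangulation it can be a Hamiltonian path.

Their theorem strengthens Whitney's theorem~\cite{Whi} on Hamiltonian triangulations.
For a general $4$-connected planar graph it gives only a forest of maximum degree~$2$, because the path may use edges that were added to triangulate the graph.
Yet all these graphs have a Hamiltonian cycle, by Tutte~\cite{Tut}, and even a Hamiltonian path between any two vertices, by Thomassen~\cite{Tho}.

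\paragraph{Our Results.}

We remove the hypothesis that the graph is a triangulation, and we prescribe both ends of the path and its first edge.

\begin{thm}\label{thm:main}
Let $s,t$ be distinct vertices of a $4$-connected planar graph $G$, and let $e\neq st$ be an edge incident with $s$.
Then $G$ decomposes into two forests and a Hamiltonian path from $s$ to $t$ that contains $e$.
\end{thm}

Taking $s$ and $t$ adjacent, we see that $G$ also decomposes into two forests and a Hamiltonian cycle through any two given edges with a common end.

The underlying lemma needs no connectivity assumption.
It lets us extend the spanning tree of maximum degree~$4$ found in~\cite{KU} from triangulations to all $3$-connected planar graphs.

\begin{thm}\label{thm:three}
Every $3$-connected planar graph decomposes into two forests and a spanning tree of maximum degree at most~$4$.
\end{thm}

For Hamiltonian triangulations, degree~$3$ is achieved in~\cite{KU}.
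The freedom to choose the ends of our paths allows us to replace Hamiltonicity by a counting condition.
Write $c(H)$ for the number of components of a graph $H$.

\begin{thm}\label{thm:tough}
Let $G$ be a planar triangulation with $c(G-W)\leq |W|+2$ for all $W\subseteq V(G)$.
Then $G$ decomposes into two forests and a spanning tree of maximum degree at most~$3$.
\end{thm}

This covers all triangulations with a Hamiltonian path and all $1$-tough triangulations.
The latter need not be Hamiltonian; even toughness $3/2$ does not suffice~\cite{Shan}.

The examples in~\cite{BKPY,KU} show that none of the three degree bounds can be lowered.
In the results of~\cite{KU} on triangulations, the two forests are trees.
We do not claim this, and in the generality of Theorem~\ref{thm:main} it is false.

\begin{thm}\label{thm:tight}
The following limitations apply.
\begin{enumerate}[label=(\roman*)]
\item In Theorem~\ref{thm:main} the two forests cannot be required to be trees.
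\item In Theorem~\ref{thm:tough} the bound $|W|+2$ cannot be replaced by $|W|+6$.
\end{enumerate}
\end{thm}

\paragraph{Related Work.}

Balogh \textit{et al.}~\cite{BKPY} decomposed every planar graph into three forests, one of maximum degree at most~$8$, and conjectured the bound~$4$ later proved in~\cite{Gon}.
Mukae \textit{et al.}~\cite{MOST} extended the bound~$4$ to the projective plane.
If nothing is required of the complement, spanning trees of maximum degree~$3$ exist in all $3$-connected planar graphs, by Barnette~\cite{Bar}, and in all connected graphs satisfying the condition of Theorem~\ref{thm:tough}, by Win~\cite{Win}.

Our induction removes a boundary path, solves the rest, and then reroutes the boundary path through what has been missed.
This scheme is classical~\cite{Whi,Tut,Tho,TY}.
What we add is an edge count that survives the rerouting.
It takes the place of the oriented colorings of triangulated discs in~\cite{KU}, whose key lemma is the model for our Lemma~\ref{lem:boundary}.
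The idea of assigning filled triangles to vertices also comes from~\cite{KU}.
Representatives for the components missed by a path were used by Gao and Richter~\cite{GR}; see also~\cite{BK}.

\paragraph{Organization of the Paper.}

Section~\ref{sec:key} contains the key lemma and Section~\ref{sec:assign} two assignment lemmas.
We combine them in Section~\ref{sec:proofs} to prove Theorems~\ref{thm:main}--\ref{thm:tough}.
Theorem~\ref{thm:tight} is proved in Section~\ref{sec:tight}, and Section~\ref{sec:conc} lists what remains open.

\section{The Key Lemma}\label{sec:key}

A \emph{framed graph} is a plane graph whose outer face is bounded by a cycle, its \emph{frame}, which we write as a cyclic sequence of vertices.
These vertices are the \emph{terminals}.
All other vertices, and all edges not on the frame, are \emph{inner}.
A \emph{route} is a path whose edges and interior vertices are inner.
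To \emph{frame} a subgraph by a sequence of vertices means to join consecutive vertices by frame edges, which replace any existing edges between them.
The sequence may contain \emph{dummies}, that is, new vertices without inner edges.
We write $[\mathcal A]$ for $1$ if the statement $\mathcal A$ holds and for $0$ otherwise.

Let $R$ be a subgraph of a framed graph that has only inner edges.
The \emph{surplus} of a set $S\subseteq V(R)$ is
\[
 \sigma(S)=|E(R[S])|-2\,|\{v\in S : v \text{ is inner}\}|.
\]
We call $R$ \emph{light} if $\sigma(S)\leq 0$ for all $S$, and $\sigma(S)\leq -2$ for all non-empty $S$ without terminals.

\begin{defn}
Let $P$ be a union of routes.
A vertex is \emph{covered} if it is a terminal or lies on $P$.
A \emph{leftover} is a component of the graph induced by the uncovered vertices.
The \emph{remainder} consists of the covered vertices and all inner edges between them that are not on $P$.
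We call $P$ \emph{Tutte} if every leftover has at most three neighbors, and \emph{good} if in addition its remainder is light.
\end{defn}

When routes are given, surpluses refer to their remainder.
Here is the key lemma.

\begin{lem}\label{lem:key}
Let $G$ have frame $(a,p,r)$ and let $y$ be an inner vertex.
If there is a route from $a$ to $y$, then there is a good one.
\end{lem}

We first treat routes between two terminals.

\begin{lem}\label{lem:boundary}
Let $G$ be a framed graph with a route from $a$ to $b$.
\begin{enumerate}[label=(\roman*)]
\item If the frame is $(a,p,b,r)$, then there is a good route from $a$ to $b$.
\item If the frame is $(a,p,q,b,r)$, then there is a Tutte route from $a$ to $b$ such that every set $S$ of covered vertices satisfies
\begin{itemize}
\item $\sigma(S)\leq 1$,
\item $\sigma(S)\leq 0$ if $S$ avoids one of $\{a,p\}$, $\{q,b\}$, $\{a,b,r\}$,
\item $\sigma(S)\leq -2$ if $S$ is non-empty and has no terminal.
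\end{itemize}
\end{enumerate}
\end{lem}

Both lemmas are proved by induction on the number of inner vertices, using four elementary operations.

\begin{enumerate}[label=\textbf{(O\arabic*)}]
\item\label{op:add}
\emph{Adding edges.}
We may add inner edges at a terminal that is not an end of the desired route.
The route cannot use them, and they only make the conclusions stronger.

\item\label{op:glue}
\emph{Gluing.}
Suppose that $R\subseteq R_1\cup R_J$, where $R_J$ is light in a framed part $J$ of $G$, and $R_1$ contains the terminals of $J$ other than dummies but no inner vertex of $J$.
Then the surplus of $S$ is at most the surplus of $S\cap V(R_1)$ in $R_1$.
It is at most $-2$ if $S$ is non-empty and avoids $R_1$.
So all the bounds above pass from $R_1$ to $R$.
In our applications the inner vertices of $J$ have no neighbors outside $J$.
Hence leftovers do not merge, and Tutte routes in the two parts combine to Tutte routes.

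\item\label{op:prune}
\emph{Pruning.}
We may assume that every inner vertex lies on a route between the two prescribed ends.
Indeed, let $D$ be a component formed by inner vertices on no such route.
It has at most one neighbor on such a route.
Its other neighbors are terminals, and there are at most two of them, since in Lemma~\ref{lem:boundary}(ii) any route separates $r$ from $p$ and $q$.
Contract $D$ into its inner neighbor if it has one, and delete it otherwise.
A solution for the smaller graph solves $G$: the remainder does not grow, and $D$ either is a leftover or joins one without giving it a new neighbor.

\item\label{op:frame}
\emph{Moving the frame.}
Suppose that a covered inner vertex $m$ forms a triangular face with a frame edge $pq$.
Deleting $pq$ gives a framed graph $G^*$ in which $m$ is a terminal.
The surpluses in $G$ and $G^*$ are related by
\[
 \sigma(S)=\sigma^*(S)-[m\in S]\cdot|\{p,q\}\setminus S|.
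\]
In particular, a remainder that is light in $G^*$ gives a light remainder in $G$.
\end{enumerate}

\paragraph{Removing a Boundary Path.}

Let $G$ have a frame $(a,p,m,\dots,r)$ of length at least four.
A \emph{rim} is a route $Q$ from $a$ to $m$ such that the cycle formed by $Q$ and $p$ has nothing in its interior except edges at $p$.
Put $Q^-=Q-m$.
We form $G'$ by contracting $p$ and $Q^-$ into one vertex $p'$, joining $p'$ to every vertex that shares an inner face of $G$ with a vertex of $Q^-$, and discarding loops and parallel edges.
Then $G'$ is a framed graph with frame $(p',m,\dots,r)$.
We denote its surpluses by $\sigma'$.

A route in $G'-p'$ is \emph{anchored} if it starts at a terminal, and its last vertex $x$ either is a terminal or is joined to the frame by two paths in $G'-p'$ that share only $x$.

\begin{lem}\label{lem:peel}
In this setting, assume that Lemma~\ref{lem:boundary} holds for all graphs with at most as many inner vertices as $G$.
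Let $P'$ be an anchored Tutte route in $G'$, and let $X$ be the set of covered vertices of $G'$ other than $p'$.
Then $G$ has a route $Q'$ from $a$ to $m$ that meets $X$ only in $m$, contains every vertex of $Q$ with a neighbor in $X\setminus\{m\}$, and makes $Q'\cup P'$ Tutte.

Moreover, let $S$ be a non-empty set of covered vertices of $G$, and put $Y=S\cap X$ and $Y'=Y\cup\{p'\}$.
Then
\begin{enumerate}[label=(\arabic*)]
\item\label{peel:one} $\sigma(S)\leq\sigma'(Y')$;
\item\label{peel:two} if $a,p\notin S$, then either $\sigma(S)\leq\sigma'(Y')-1-[r\notin S]$, or $Y\neq\emptyset$ and $\sigma(S)\leq\sigma'(Y)$.
\end{enumerate}
In particular, if $P'$ is good, then so is $Q'\cup P'$.
\end{lem}

\begin{proof}
Consider the plane graph formed by $Q$, $P'$ and the frame, and let $\Phi$ be its face that is incident with the edges of $Q$ but not with $p$.
A \emph{rung} is an edge between $Q^-$ and $X\setminus\{m\}$; the frame edge $ar$ is one.
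An \emph{arch} is either an edge with both ends on $Q$, or a leftover of $P'$ in $G'$ that has a neighbor on $Q^-$, taken with its incident edges in $G$.
Such a leftover is adjacent to $p'$ in $G'$, so it has at most two neighbors in $X$.
All rungs and arches lie in the closure of $\Phi$.

If the last vertex $x$ of $P'$ is inner, then the boundary of $\Phi$ runs along both sides of $P'$.
The following claim shows that this is harmless.

\begin{claim}\label{claim:side}
No vertex $z\neq x$ of $P'$ is reached by rungs or arches from both sides of $P'$.
\end{claim}

Otherwise $x$ is inner and, as $Q^-$ is connected, there is a cycle through $z$ that has $x$ in its interior and whose other vertices lie in $Q^-$ or in arches adjacent to $z$.
Since $P'$ is anchored, $G'-p'-z$ contains a path from $x$ to a terminal.
This path meets the cycle, so it passes through one of these arches.
That arch has two neighbors in $X\setminus\{z\}$ besides $z$, a contradiction.

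\medskip

We may thus picture $\Phi$ as a strip.
Its top is $Q$, running from $a$ on the left to $m$ on the right.
The vertices of $X\setminus\{m\}$ reached by rungs or arches appear on the bottom, each once, with $r$ leftmost.

The \emph{span} of an arch is the shortest subpath of $Q$ containing all its attachments on $Q$.
Arches do not cross, so two spans are nested or share no edge.
As every edge of $Q$ is an arch, the maximal spans partition the edges of $Q$.
Call their ends \emph{joints}.

Consider a maximal span from $c$ to $d$, and let $A$ be the outermost arch with this span.
The corresponding \emph{piece} consists of the span, the arch $A$, everything between them, and the edges from $p$ to interior vertices of the span.
No vertex of $X\setminus\{m\}$ lies between $A$ and the span.
Hence every rung ends at a joint, and within the piece only $A$ can have neighbors in $X\setminus\{m\}$.

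If $A$ has two such neighbors, say $u$ to the left of $v$, we call the piece \emph{wide} and frame it by $(c,u,v,d,p)$.
In this case $d\neq m$, since $A$ has at most two neighbors in $X$.
Following the left and right boundary of $A$, we see that $u$ shares an inner face with $c$, and $v$ shares one with $d$.
So $u$ and $v$ are adjacent to $p'$ in $G'$.
Every other piece is framed by $(c,u,d,p)$, where $u$ is the only neighbor of $A$ in $X\setminus\{m\}$, or a dummy if there is none.

Apply Lemma~\ref{lem:boundary} to each piece to get a route from $c$ to $d$, and let $Q'$ be the concatenation of these routes.
It contains all joints.
A leftover of $Q'\cup P'$ is either a leftover within a piece, or a leftover of $P'$ in $G'$ with at most one neighbor on $Q^-$, which is then a joint.
So $Q'\cup P'$ is Tutte.

Now fix $S$.
Let $K$ be the set of joints in $S$ other than $m$, and let $B$ be the set of neighbors of $p'$ in $Y\setminus\{m,r\}$.
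Then $\sigma'(Y')=\sigma'(Y)+|B|$.
Call a piece \emph{heavy} if the part of $S$ in it has surplus~$1$.
A heavy piece is wide, and $S$ meets each of $\{c,u\}$, $\{v,d\}$ and $\{c,d,p\}$.
Define an auxiliary graph $F$ on $K\cup B\cup(S\cap\{r\})$.
Its edges are the rungs with both ends in $S$ and, for each heavy piece, one edge from $S\cap\{c,u\}$ to $S\cap\{v,d\}$.

\begin{claim}\label{claim:forest}
$F$ is a forest.
\end{claim}

List these rungs and the heavy pieces from left to right.
It suffices to show that each edge of $F$ has an end not used by an earlier edge.
For a heavy piece, the end in $\{v,d\}$ is such an end.
Suppose that both ends of a rung have been used earlier.
Then they are the rightmost top and bottom vertices of the preceding item of the list.
As $G$ is simple, this item is a heavy piece, and the rung joins its vertices $d$ and $v$.
But no item before that piece uses $d$ or $v$, and the edge of the piece uses only one of them.
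This proves the claim.

\medskip

Every edge of the remainder inside $S$ lies inside $Y$, or is an inner edge of a piece, or is a rung other than $ar$, or joins $p$ to $K\setminus\{a\}$.
The surpluses in the pieces add up to at most the number of heavy pieces.
Therefore
\begin{equation}\label{eq:first}
 \sigma(S)\leq\sigma'(Y)+|E(F)|-[a,r\in S]+([p\in S]-2)\,|K\setminus\{a\}|.
\end{equation}
If $F$ has no vertices, this gives $\sigma(S)\leq\sigma'(Y)\leq\sigma'(Y')$.
Otherwise Claim~\ref{claim:forest} gives $|E(F)|\leq|K|+|B|+[r\in S]-1$, and so
\begin{equation}\label{eq:second}
 \sigma(S)\leq\sigma'(Y')-[a\notin S\text{ and }r\notin S]-[p\notin S]\,|K\setminus\{a\}|.
\end{equation}
This proves~\ref{peel:one}.

For~\ref{peel:two}, let $a,p\notin S$.
If $K\neq\emptyset$, use~\eqref{eq:second}.
If $K=\emptyset$, then $F$ has no edges, and~\eqref{eq:first} gives $\sigma(S)\leq\sigma'(Y)$.
If $Y$ is empty as well, then $S$ consists of inner vertices of pieces, so $\sigma(S)\leq-2=\sigma'(Y')-2$.
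\end{proof}

\paragraph{Routes between Terminals.}

\begin{proof}[Proof of Lemma~\ref{lem:boundary}]
We use induction on the number of inner vertices, and for a given number we prove (i) before (ii).
Assume that $G$ is pruned as in~\ref{op:prune}.
Then $G$ without $p$, and without $q$ in part~(ii), is $2$-connected.
Its outer cycle consists of the path $arb$ and a route $T$ from $a$ to $b$.
All inner edges at $p$ or $q$ end on $T$.
We write $T[u,v]$ for subpaths of $T$.

Both parts use the following construction.

\medskip\noindent\textbf{The corner step.}
Let the frame be $(a,p,q,b,r)$.
Let $m$ be an inner vertex of $T$ such that the inner edges at $p$ end on $T[a,m]$ and those at $q$ end on $T[m,b]$.
Add $mp$ and $mq$ if they are missing.
By~\ref{op:frame} we obtain $G^*$ with frame $(a,p,m,q,b,r)$ and rim $T[a,m]$.
The contracted graph $G'$ has frame $(m,p',r,b,q)$, contains the route $T[m,b]$, and has fewer inner vertices than $G$.
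So it has a route $P'$ from $m$ to $b$ as in~(ii), where the three sets are $\{m,p'\}$, $\{r,b\}$ and $\{m,b,q\}$.

Lemma~\ref{lem:peel}, applied to $G^*$, extends $P'$ to a Tutte route from $a$ to $b$ in $G$.
In the notation of that lemma,
\begin{equation}\label{eq:corner}
 \sigma(S)=\sigma^*(S)-[m\in S]\,|\{p,q\}\setminus S|
 \qquad\text{and}\qquad
 \sigma^*(S)\leq\sigma'(Y')\leq 1 .
\end{equation}
We check that this route satisfies the other bounds in~(ii).
\begin{itemize}
\item Let $S$ avoid $\{a,b,r\}$. Then $Y'$ avoids $\{r,b\}$, so $\sigma(S)\leq0$.
\item Let $S$ avoid $\{q,b\}$. If $m\in S$, then $\sigma(S)\leq 0$ by~\eqref{eq:corner}. Otherwise $Y'$ avoids $\{m,b,q\}$, with the same result.
\item Let $S$ avoid $\{a,p\}$. If $m\in S$, use~\eqref{eq:corner}. Otherwise $Y$ avoids $\{m,p'\}$, and both alternatives in Lemma~\ref{lem:peel}\ref{peel:two} give $\sigma(S)\leq0$.
\item Let $S$ be non-empty and contain no terminal of $G$. Then $\sigma'(Y')\leq0$. We get $\sigma(S)\leq-2$ from~\eqref{eq:corner} if $m\in S$, and from Lemma~\ref{lem:peel}\ref{peel:two} otherwise.
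\end{itemize}

\noindent\textbf{Part (i).}
If $ab$ is an edge, it is a good route, so assume that it is not.
By~\ref{op:add} we may assume that $p$ is adjacent to all vertices of $T$ and, by symmetry, that $r$ has an inner neighbor.
Let $m$ be the first vertex of $T$ that shares with $b$ an inner face not incident with $p$.
It exists because the predecessor of $b$ on $T$ has this property.
Draw a curve from $m$ to $b$ through such a face.
Let $U$ be the set of vertices other than $m$ and $b$ in the closed region bounded by this curve and $T[m,b]$.
All neighbors of $U$ lie in $\{m,b,p\}$.

\begin{description}
\item[Case 1: $U\neq\emptyset$.]
Delete $U$, add the edge $mb$ if it is missing, and take a good route in the resulting graph by induction.

Suppose that this route uses a newly added edge $mb$.
Frame $G[U\cup\{m,p,b\}]$ by $m,p,b$ and a dummy.
This graph contains the route $T[m,b]$.
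It has fewer inner vertices than $G$, because $U$ contains no neighbor of $r$.
Replace $mb$ by a good route in it and apply~\ref{op:glue}.

Otherwise the route lies in $G$ and is good there.
Indeed, each component of $G[U]$ is a leftover or joins the leftover containing $m$, which is already adjacent to $b$ and $p$.

\item[Case 2: $U=\emptyset$.]
Now $mb$ is the last edge of $T$, and $m\neq a$.
Subdivide the frame edge $pb$ by a dummy $q$ and perform the corner step at $m$.
By the choice of $m$, the vertex $p'$ is adjacent to neither $b$ nor $q$ in $G'$.

We claim that $\sigma'(Y')\leq[m\in S]$, which is clear if $m\in S$.
So let $m\notin S$.
If $P'$ is the edge $mb$, then the only possible edge of its remainder is $mr$, and the claim holds.
Otherwise $mb$ belongs to the remainder, and
\[
 \sigma'(Y')+1\leq\sigma'(Y'\cup\{m,b\})\leq1 .
\]
By the claim and~\eqref{eq:corner}, we have $\sigma(S)\leq0$ whenever $q\notin S$.
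So the route is good in $G$.
\end{description}

\noindent\textbf{Part (ii).}
If $bp$ is an edge, apply~(i) to the subgraph bounded by the cycle $(a,p,b,r)$.
Putting $bp$ into the remainder raises the surplus by one exactly for the sets containing $b$ and $p$, and these meet all three sets in~(ii).
The case of an edge $aq$ is symmetric.

Assume that neither edge exists.
If $T$ is the single edge $ab$, it is a Tutte route whose remainder has no edges.
Otherwise all inner edges at $p$ and $q$ end at interior vertices of $T$.
By planarity some interior vertex $m$ of $T$ is suitable for the corner step, which completes the proof.
\end{proof}

\paragraph{Routes to an Inner Vertex.}

A route to an inner vertex need not be anchored.
We deal with this by proving the next statement together with Lemma~\ref{lem:key}.

\begin{lem}\label{lem:two}
Let $G$ have frame $(a,p,m,r)$ and a rim $Q$.
Let $y$ be an inner vertex not on $Q$, and let $c\in\{m,r\}$.
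Suppose that $H=G-p-V(Q^-)$ contains a route from $c$ to $y$ and a route from $r$ to $y$.
Then $G$ has a route from $a$ to $m$ and a route from $c$ to $y$ that share no vertex except possibly $m$ and whose union is good.
\end{lem}

\begin{proof}[Proof of Lemmas~\ref{lem:key} and~\ref{lem:two}]
We use induction on the number of inner vertices, and for a given number we prove Lemma~\ref{lem:key} first.

\medskip\noindent\textbf{Lemma~\ref{lem:key}.}
Assume that $G$ is pruned, and put $K=G-\{p,r\}$.
If $K$ is the single edge $ay$, this edge is a good route.

Suppose that $K$ has a cut vertex $x$.
By pruning, $x$ separates $a$ from $y$.
Write $K=K_1\cup K_2$, where $a\in K_1$, $y\in K_2$, and $x$ is the only common vertex.
By induction there is a good route from $a$ to $x$ in $G-V(K_2-x)$.
There is also a good route from $x$ to $y$ in the graph with frame $(x,p,r)$ obtained by contracting $K_1$ into $x$.
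Glue the two by~\ref{op:glue}.

So let $K$ be $2$-connected, with outer cycle $C$.
By planarity some vertex $m\neq a$ splits $C$ into two paths $Q$ and $L$ from $a$ to $m$ such that the inner edges at $p$ end on $Q$ and those at $r$ end on $L$.
Join $p$ to all of $Q$ and $r$ to all of $L$.
By~\ref{op:frame} we may pass to the graph $G^*$ with frame $(a,p,m,r)$, which has one inner vertex fewer.
It has the rim $Q$, and $L$ plays the same role when $p$ and $r$ are interchanged.
If $y=m$, apply Lemma~\ref{lem:boundary}(i).
Otherwise let $D$ be the component of $K-\{a,m\}$ containing $y$.

If $D$ meets $C$, take a shortest path in $D$ from $y$ to $C$.
By symmetry we may assume that it ends on $L$.
It extends along $L$ to $m$, and by one edge to $r$.
Thus Lemma~\ref{lem:two} applies to $G^*$ with $c=m$ and gives the desired route.

If $D$ avoids $C$, its neighbors are exactly $a$ and $m$.
Take a good route from $a$ to $m$ in $G^*-D$ by Lemma~\ref{lem:boundary}(i).
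By induction, take a good route from $m$ to $y$ in $G[D\cup\{m,a\}]$, framed by $m$, $a$ and a dummy.
Glue the two by~\ref{op:glue}.

\medskip\noindent\textbf{Lemma~\ref{lem:two}.}
Note that $H=G'-p'$.
Suppose first that $H$ has two paths from $y$ to $\{m,r\}$ that share only $y$.
Then Lemma~\ref{lem:key} gives an anchored good route from $c$ to $y$ in $G'$, and we finish by Lemma~\ref{lem:peel}.

Otherwise, by Menger's theorem, some vertex $x\neq y$ meets all paths from $y$ to $\{m,r\}$ in $H$.
Choose $x$ so that the component $D$ of $H-x$ containing $y$ is maximal.
The two given routes show that $x\neq m$, that $x=r$ only if $c=r$, and that $H-D$ contains a route from $c$ to $x$.
If $x$ is inner, then by maximality $H-D$ has two paths from $x$ to $\{m,r\}$ that share only $x$.
Every neighbor of $D$ other than $x$ lies on $Q^-$.
We split $G$ into a part $J$ containing $D$ and a graph $G_1$.

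\begin{description}
\item[Case 1: $D$ has at most one neighbor on $Q$.]
Let $z$ be this neighbor, or a dummy if there is none.
Let $J$ be the graph on $D\cup\{x,z\}$, framed by $x$, $z$ and a further dummy.
Such a drawing exists because $G-D$ is connected between $x$ and $Q$.
Lemma~\ref{lem:key} gives a good route from $x$ to $y$ in $J$.
Let $G_1=G-D$, with the edge $xz$ added if it is missing and $z$ is not a dummy.

\item[Case 2: $D$ has at least two neighbors on $Q$.]
Let $z_1$ and $z_2$ be the first and the last of them.
Draw a closed curve from $p$ to $z_1$, along the boundary of $D$ to $x$ and on to $z_2$, and back to $p$.
Let $J$ be the part of $G$ in the disc that is bounded by this curve and contains $D$, framed by $(z_1,p,z_2,x)$.
The subpath of $Q$ from $z_1$ to $z_2$ is a rim of $J$.
Since $z_2$ is inner in $G$, the graph $J$ has fewer inner vertices than $G$.
By induction it has disjoint routes from $z_1$ to $z_2$ and from $x$ to $y$ whose union is good.
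Obtain $G_1$ by replacing the inside of the disc with one vertex $w$ adjacent to $z_1$, $z_2$ and $x$.
Its rim passes through $z_1wz_2$.
\end{description}

In both cases the contracted graph $G_1'$ has an anchored good route from $c$ to $x$.
This follows from Lemma~\ref{lem:key} if $x$ is inner, and if $x=r$ the one-vertex route will do.
Apply Lemma~\ref{lem:peel} to $G_1$.
The resulting route $Q'$ contains every neighbor of $x$ on the rim.
In Case~1 it therefore covers $z$, unless $z$ is a dummy.
In Case~2 it contains $w$ and hence the path $z_1wz_2$, which we replace by the route from $z_1$ to $z_2$ in $J$.
Finally, append the route from $x$ to $y$ in $J$.
The union is good by~\ref{op:glue}.
\end{proof}

\section{Assignments}\label{sec:assign}

To build spanning trees we attach further routes at vertices that are already covered.
The two lemmas of this section distribute the attachment points.

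\begin{lem}\label{lem:leftovers}
Let $G$ have frame $(a,p,r)$, and let $y$ be an inner vertex on the inner face incident with the edge $pr$.
Let $P$ be a route from $a$ to $y$ such that every leftover has exactly three neighbors.
Then each leftover can be assigned to an adjacent inner vertex of $P$ so that no vertex receives more than two.
\end{lem}

\begin{proof}
The route $P$, continued by a curve from $y$ to the edge $pr$, separates $p$ from $r$.
So no leftover is adjacent to both.
Let $\mathcal D$ be a non-empty set of leftovers and $W$ the set of their inner neighbors.
Contract each member of $\mathcal D$ to a vertex, and add a vertex $o$ in the outer face adjacent to $a,p,r$.
This yields a bipartite plane graph with classes $\mathcal D\cup\{o\}$ and $W\cup\{a,p,r\}$ and with $3(|\mathcal D|+1)$ edges.
The face between $op$ and $or$ is not bounded by a $4$-cycle.
Hence Euler's formula gives $3(|\mathcal D|+1)<2(|\mathcal D|+|W|+4)-4$, that is, $|\mathcal D|\leq2|W|$.
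Now apply Hall's theorem.
\end{proof}

Next, let $G$ be a plane triangulation with at least four vertices and outer triangle $v_0v_1v_2$.
As in~\cite{KU}, a triangle is \emph{filled} if it has a vertex in its interior.
For a filled triangle $\Delta$, let $I_\Delta$ be the set of vertices inside $\Delta$ that are inside no filled triangle properly contained in $\Delta$.
Let $G_\Delta$ be the graph induced by $\Delta$ and $I_\Delta$, with frame $\Delta$.
It is a triangulation without separating triangles, so it is $K_4$ or $4$-connected.
The inner vertices and the inner edges of the graphs $G_\Delta$ partition those of $G$.

\begin{lem}\label{lem:triangles}
Suppose that $c(G-W)\leq|W|+2$ for all $W\subseteq V(G)$.
Then one can choose $a_\Delta\in V(\Delta)$ and $y_\Delta\in I_\Delta$ for all filled triangles $\Delta$ so that every vertex occurs at most once among the $a_\Delta$, except that $v_0$, $v_2$ and the vertices $y_\Delta$ may occur twice.
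\end{lem}

\begin{proof}
Give every vertex one \emph{slot}, and give $v_0$ and $v_2$ a second one.
These slots may be used by any filled triangle containing the vertex.
Also give every filled triangle $\Delta$ a slot, which may be used by any filled triangle with a vertex in $I_\Delta$.

It suffices to match the filled triangles to distinct slots.
If $\Delta'$ uses a slot of a vertex, that vertex becomes $a_{\Delta'}$.
If $\Delta'$ uses the slot of $\Delta$, a vertex of $\Delta'$ in $I_\Delta$ becomes both $a_{\Delta'}$ and $y_\Delta$.
The remaining $y_\Delta$ are arbitrary.

To verify Hall's condition, let $\mathcal T$ be a non-empty set of filled triangles and $W$ the set of their vertices.
Put $\mathcal T_0=\{\Delta\in\mathcal T : I_\Delta\cap W=\emptyset\}$.
The slots of the triangles in $\mathcal T\setminus\mathcal T_0$ are available to $\mathcal T$, and so are $|W|+|W\cap\{v_0,v_2\}|$ slots of vertices.
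For distinct $\Delta,\Delta'\in\mathcal T_0$, one of the two triangles separates $I_\Delta$ from $I_{\Delta'}$.
Hence $G-W$ has at least $|\mathcal T_0|$ components without an outer vertex.

If $v_0,v_2\in W$, then $|\mathcal T_0|\leq|W|+2$, which suffices.
Otherwise some component of $G-W$ contains an outer vertex, so $|\mathcal T_0|\leq|W|+1$.
This suffices if $W$ contains one of $v_0,v_2$.
If it contains neither, take an outermost filled triangle $\Delta$ with $I_\Delta\cap W\neq\emptyset$.
No vertex of $\Delta$ other than $v_1$ can lie in $W$.
So $\Delta\notin\mathcal T$, and its slot is the additional one we need.
\end{proof}

\section{Proofs of Decomposition Results}\label{sec:proofs}

We use the following observation throughout.
\begin{enumerate}[label=$(\ast)$]
\item\label{obs:star} If the frame is a triangle and $R$ is light, then $R$ together with one frame edge decomposes into two forests.
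\end{enumerate}
Indeed, a non-empty set $S$ spans at most $2|S|-2$ of these edges if it has at most one terminal, and at most $2(|S|-2)+1$ otherwise.
So the theorem of Nash-Williams applies.

Recall also that the facial cycles of a $3$-connected plane graph are induced and non-separating.
In particular, if $r,p,a$ are consecutive on a face, we can draw the graph with frame $(a,p,r)$, adding the edge $ar$ if necessary.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=s$ and write $e=rp$.
The two faces at $e$ continue the path $rp$ to two different neighbors of $p$.
Let $a$ be one of them with $a\neq t$, and frame $G$ by $(a,p,r)$.
Since $G-\{p,r\}$ is connected, Lemma~\ref{lem:key} gives a good route $P$ from $a$ to $t$.
At least four vertices are covered, so the neighbors of a leftover would form a separating set of size at most three.
Hence there is no leftover, and $rpa$ followed by $P$ is a Hamiltonian path from $s$ to $t$ through $e$.
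Every other edge of $G$ belongs to the remainder or is $ar$, so~\ref{obs:star} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $G$ be $3$-connected and planar.
Let $D$ be a connected vertex set with exactly three neighbors $a,p,r$, such that $J=G[D\cup\{a,p,r\}]$ can be framed by $(a,p,r)$.
We show by induction on $|D|$ that $G$ contains a tree on $D\cup\{a\}$ of maximum degree at most~$4$, in which $a$ is a leaf, such that the inner edges of $J$ outside the tree form a light graph.

Choose $y\in D$ on the inner face of $J$ at $pr$, and take a good route $P$ from $a$ to $y$ by Lemma~\ref{lem:key}.
Let $D'$ be a leftover.
It has at most three neighbors, and at least four vertices are covered, so its neighbors separate $G$.
By $3$-connectivity there are exactly three of them, and some other component is adjacent to all three.
Contracting that component shows that $D'$ with its neighbors can be framed by these neighbors.

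Assign the leftovers to vertices of $P$ by Lemma~\ref{lem:leftovers}.
Apply induction to each leftover, with the assigned vertex in the role of $a$.
The resulting trees form, together with $P$, a tree as required.
The other inner edges form a light graph by~\ref{op:glue}.

Finally, let $r,p,a$ be consecutive on a face of $G$.
The other vertices form a connected set $D$ adjacent to all three.
Add the edges $rp$ and $pa$ to the tree obtained for $D$, and apply~\ref{obs:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tough}]
We may assume that $G$ has at least four vertices.
Choose $a_\Delta$ and $y_\Delta$ by Lemma~\ref{lem:triangles}.
In each $G_\Delta$, Lemma~\ref{lem:key} gives a good route from $a_\Delta$ to $y_\Delta$.
It covers $I_\Delta$, since $G_\Delta$ is $K_4$ or $4$-connected.

Start with the path $v_0v_1v_2$ and add these routes from the outside in.
The result is a spanning tree.
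Each vertex has degree at most~$2$ on the path through which it enters the tree, and this degree is $1$ for $v_0$, $v_2$ and the vertices $y_\Delta$.
It gains one further edge for each occurrence among the $a_\Delta$.
So the maximum degree is at most~$3$.
By~\ref{op:glue} the union of the remainders is light, and the only other unused edge is $v_0v_2$.
Now apply~\ref{obs:star}.
\end{proof}

\section{Tightness}\label{sec:tight}

Gr\"unbaum and Malkevitch~\cite{GM} showed that the shortness coefficient of cyclically $4$-edge-connected cubic planar graphs is at most $76/77$; see also~\cite{LSVZ}.
We only need that in some such graph every cycle misses at least four vertices.
The passage to the line graph below follows their work on Hamiltonian decompositions.
The count in part~(ii) is a special case of~\cite[Section~5]{KU}.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
(i)
Let $\Gamma$ be a cubic graph as above.
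Its line graph $G$ is planar, $4$-regular and $4$-connected.
The edges of $G$ are partitioned into triangles, one for each vertex of $\Gamma$.
Let $P$ be a Hamiltonian path of $G$ with adjacent ends, and suppose that $N=G-E(P)$ decomposes into two trees.

The graph $N$ has $|V(G)|+1$ edges and no isolated vertex.
So it has at most two components, and its cycle space has dimension at most~$3$.
Hence $N$ contains at most three of the triangles, and $P$ has an edge in each of the others.
Close $P$ to a Hamiltonian cycle.
The vertices at which this cycle changes from one triangle to another are the edges of a closed trail in $\Gamma$ that misses at most three vertices.
As $\Gamma$ is cubic, this trail is a cycle, a contradiction.

\medskip\noindent
(ii)
Let $G_0$ be a plane triangulation on $11$ vertices.
Obtain $G$ by inserting a vertex of degree~$3$ into each of its $17$ inner faces.
As $G$ is planar and $3$-connected, every separating set $W$ satisfies $c(G-W)\leq2|W|-4$.
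Also $c(G-W)\leq28-|W|$.
Together these give $c(G-W)\leq|W|+6$ for all $W$.

A spanning tree of $G$ has $27$ edges, each with an end in $G_0$.
If its maximum degree is at most~$3$, then at most $33-27=6$ of them have both ends in $G_0$.
This leaves at least $21$ of the $27$ edges of $G_0$, while two forests on $11$ vertices have at most $20$ edges.
\end{proof}

\section{Conclusions}\label{sec:conc}

Theorem~\ref{thm:main} shows that the Hamiltonian paths of Tutte and Thomassen can always be chosen so that their complement is a union of two forests.
Sanders~\cite{San} proved that a Hamiltonian path from $s$ to $t$ can be made to contain any edge other than $st$.
We obtain the two forests only when this edge is incident with an end of the path.
We also leave open the best additive constant in Theorem~\ref{thm:tough}, which lies between $2$ and~$5$.

Among surfaces, the sphere and the projective plane are the only ones whose triangulations have few enough edges to decompose into three forests.
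Thomas and Yu~\cite{TY} proved that $4$-connected projective-planar graphs are Hamiltonian.
This suggests the following statement, which we have not been able to prove.

\begin{conjecture*}
Every $4$-connected projective-planar graph decomposes into two forests and a Hamiltonian path.
\end{conjecture*}

For triangulations of the projective plane, all three parts would have to be spanning trees.

\end{document}
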